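\documentclass{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\co}{\mathbf{co}}
\DeclareMathOperator{\He}{Sym}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sos}{\succeq_{\Sigma}}
\newcommand{\Tm}{T_{\min}}
\newcommand{\TM}{T_{\max}}
\newcommand{\Tb}{\bar T}
\newcommand{\dd}{\,\mathrm{d}}

\title{Exact convex conditions for robust stabilizability of linear impulsive and sampled-data systems by arbitrary causal controllers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

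\begin{abstract}
Robust stabilization under constant, ranged and minimum dwell-time is considered for linear impulsive systems whose state and input matrices are all uncertain and time-varying. Briat's clock-dependent LMIs certify quadratic stabilizability by linear feedback. They are shown here to be the first level of a hierarchy of semidefinite programs that is necessary and sufficient for robust stabilizability by an arbitrary causal controller, with no assumption on its linearity, regularity, memory or gain. Each program is jointly convex in the Lyapunov function and the controller, is affine in the system matrices, and returns a static Lipschitz feedback. The certified decay rates converge to the optimal one. Compared with any controller whose flow input decays with the state, the loss of decay rate is $O(n/d+1/\ell)$, where $n$ is the dimension, $2d$ the degree in the dual state and $\ell$ the degree in the clock. For this hierarchy, the estimate is optimal simultaneously in $n$, $d$ and $\ell$. Exact conditions for aperiodic uncertain sampled-data systems follow.
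\end{abstract}

\section{Introduction}

A linear impulsive system follows a linear differential equation, except at isolated instants $t_k$ where its state is reset. Sampled-data systems are the main example. In practice neither the instants nor the matrices are known exactly: the dwell-times $t_{k+1}-t_k$ lie in an interval, and the matrices vary in polytopes. The basic design question is whether some controller stabilizes all these behaviors, and how to compute one.

Briat \cite{Briat} approached this question with quadratic Lyapunov functions that depend on a clock, the time elapsed since the last impulse. The resulting conditions are convex in the system matrices and in the design variables. For aperiodic or uncertain systems, however, they only concern quadratic stability and linear feedback. Both restrictions are conservative; see \cite{DM,BM} and Section~\ref{sec:ex}.

For stability \emph{analysis}, the first restriction has been removed. Polynomial and rational Lyapunov functions give non-conservative LMI tests for uncertain systems and for switched systems with dwell-time \cite{Chesi,CCGMS,Xiang,CC}, and converse theorems for impulsive systems hold even in Banach spaces \cite{BFP}. These tests become bilinear when a controller is among the unknowns.

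Less is known about \emph{design}. Polyhedral control Lyapunov functions are universal for polytopic systems \cite{B95}, but the conditions that describe them are bilinear. Fixing the combinatorial type of the polyhedron gives convex conditions in discrete time \cite{HMV}. Two works are closest to the present one. Alves Lima, Della Rossa and Girard \cite{ADG} obtained a necessary and sufficient LMI hierarchy for the stabilization of discrete-time switched systems; see also \cite{ADG2} on the role of memory. Their hierarchy enumerates words in finitely many modes, and does not cover uncertain flows or a continuum of dwell-times. Legat and Jungers \cite{LJ} showed that controlled invariance for hybrid systems is a convex constraint on support functions. They eliminate the input by projecting along a known input matrix, so the mode must be known to the controller. To our knowledge, no exact convex characterization of robust stabilizability under dwell-time constraints has been given.

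The idea used here is to read the change of variables $S=P^{-1}$, $U=KS$ as a Legendre transform. The unknowns are the convex conjugate of the Lyapunov function, and the control input \emph{as a function of the dual variable}. In these unknowns the flow and jump conditions are linear, even when the Lyapunov function is not quadratic and the input matrices are uncertain. Conjugate Lyapunov functions go back at least to \cite{GTHL}, and the dual description of the flow condition is in the spirit of \cite{LJ}. The main work is to prove that nothing is lost, neither by this parametrization nor by sum of squares relaxations.

The contributions are as follows. Section~\ref{sec:main} proves that the resulting hierarchy characterizes robust stabilizability by causal controllers and recovers the optimal decay rate. This removes the restrictions to quadratic functions and to linear feedback from the results of \cite{Briat}. Section~\ref{sec:rate} determines the worst-case convergence rate of the hierarchy. The upper bound adapts the kernel method of Newman and Shapiro \cite{NS}, in the sum of squares form of Fang and Fawzi \cite{FF}, to gradients and Hessians. Section~\ref{sec:sd} treats sampled-data systems.

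\medskip\noindent\textbf{Notations:} The Euclidean norm is $|\cdot|$ and the induced matrix norm is $\|\cdot\|$. The unit sphere of $\R^n$ is $\Sp$, with uniform probability measure $\sigma$. We write $\He(A)=A+A^\top$, and $\co$ for the convex hull. Gradients and Hessians are taken in the variable $\xi\in\R^n$. The constants $C,c>0$ may change from line to line.

\section{Robust stabilization of periodic and aperiodic impulsive systems}\label{sec:main}

Consider the system
\begin{equation}\label{eq:sys}
\begin{array}{rcll}
\dot x(t)&=&A(t)x(t)+B(t)u_c(t),& t\ne t_k,\\[2pt]
x(t_k)&=&J(k)x^-(t_k)+E(k)u_d(k),& k\ge1,
\end{array}
\end{equation}
where $x\in\R^n$, $n\ge2$, $x^-$ denotes the left limit, and $x^-(0):=x_0$. The matrices vary arbitrarily (measurably in $t$) subject to
\[
(A(t),B(t))\in\mathcal A:=\co\{(A_i,B_i)\}_{i=1}^N,\qquad (J(k),E(k))\in\co\{(J_i,E_i)\}_{i=1}^N .
\]
The instants satisfy $t_0\le0\le t_1$ and $t_{k+1}-t_k\in[\Tm,\TM]$ for $k\ge0$, where $0<\Tm\le\TM\le\infty$ and $\Tm<\infty$. The instant $t_0$ only fixes the initial value of the clock $\tau=t-t_k$. When $\TM=\infty$ (minimum dwell-time) the impulses may stop. We set
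\[
\Tb=\TM\ \text{ if }\TM<\infty,\qquad \Tb=\Tm\ \text{ if }\TM=\infty .
\]

\subsection{Preliminaries}

A \emph{scenario} is an admissible choice of the instants and of the matrices. A \emph{control law} assigns to each $x_0$ and each scenario a locally integrable input $u_c$ and a sequence $u_d$. It is \emph{causal} if the following holds for every $x_0$ and $t\ge0$. Whenever two scenarios have the same $t_0$ and agree on $[0,t)$, their inputs agree on $[0,t)$; if both also have an impulse at $t$, the same $u_d$ is used there. A causal law may thus be discontinuous, have infinite memory and unbounded gain, and even read the current value of $(A(t),B(t))$.

A law \emph{achieves the rate} $\alpha\in\R$ \emph{with constant} $M\ge1$ if $|x(t)|\le Me^{-\alpha t}|x_0|$ for all $t\ge0$, all $x_0$ and all scenarios. Let $\alpha^*\in(-\infty,\infty]$ be the supremum of the rates achieved by causal laws. Allowing $t_0\neq0$ does not change $\alpha^*$: a law designed for $t_0=0$ can be run until $t_1$, followed by $u_d=0$, and restarted.

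Fix integers $d,\ell\ge1$. The decision variables of \emph{order} $(d,\ell)$ are
\begin{itemize}
\item scalar functions $p(\tau,\xi)$ and $p_-(\xi)$, each a form of degree $2d$ in $\xi$ divided by $|\xi|^{2d-2}$;
\item input-valued functions $U_c(\tau,\xi)$, $U_d(\xi)$ and $U_\infty(\xi)$, whose entries are forms of degree $2d-1$ in $\xi$ divided by $|\xi|^{2d-2}$.
\end{itemize}
They vanish at $\xi=0$, and $p$, $U_c$ are polynomials of degree at most $\ell$ in $\tau$. Put $X=\frac12\nabla p$ and $X_-=\frac12\nabla p_-$, so that $\xi^\top X=p$ and $\xi^\top X_-=p_-$. Define
\begin{align*}
F_i(\tau,\xi)&=\partial_\tau p-2\xi^\top(A_iX+B_iU_c),\\
F_i^\infty(\xi)&=-2\xi^\top(A_iX_-+B_iU_\infty),\\
H_i(\xi,\eta)&=\begin{bmatrix}p(0,\eta)&\eta^\top\big(J_iX_-(\xi)+E_iU_d(\xi)\big)\\ \star&p_-(\xi)\end{bmatrix}.
\end{align*}
These expressions are linear in the decision variables, and polynomial for $\xi,\eta\in\Sp$.

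For a symmetric matrix function $F$, we write $F\sos0$ if $F=(z\otimes I)^\top Q(z\otimes I)$ on $\Sp$ (or on $\Sp\times\Sp$) for some $Q\succeq0$. Here $z$ is the vector of monomials of degree at most $d+2$ in $\xi$ (and at most $d+2$ in $\eta$). If $F$ also depends on a clock variable in an interval, the Gram matrix $Q$ must be a polynomial of degree at most $2\ell$ in that variable, positive semidefinite on the interval. On $[a,b]$ with $a<b$, this is equivalent to $Q=Q_0+(\tau-a)(b-\tau)Q_1$ with sum of squares matrices $Q_0,Q_1$ of degrees at most $2\ell$ and $2\ell-2$ \cite{DS}. Hence $F\sos0$ is a finite-dimensional LMI constraint. We write $F\sos G$ for $F-G\sos0$.

\subsection{Necessary and sufficient conditions}

\begin{theorem}[Ranged and minimum dwell-time]\label{th:main}
The following statements are equivalent:
\begin{enumerate}
\item There exist a causal control law and a bounded function $\beta$, with $\beta(t)\to0$ as $t\to\infty$, such that $|x(t)|\le\beta(t)$ for all $t\ge0$, all $|x_0|\le1$ and all scenarios.
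\item A positive rate is achieved by a static feedback $u_c=K_c(\tau,x)$, $u_d=K_d(x^-)$ that is homogeneous of degree one and globally Lipschitz in $x$, uniformly in $\tau$.
\item For some order $(d,\ell)$ and some $\alpha>0$, there exist decision variables and a scalar $\eps>0$ such that
\begin{align}
\nabla^2p\sos\eps I,\qquad \nabla^2p_-&\sos\eps I,\label{c1}\\
F_i&\sos2\alpha p,\label{c2}\\
p_-&\sos p(\theta,\cdot),\label{c3}\\
H_i&\sos0,\label{c4}\\
F_i^\infty&\sos2\alpha p_-\qquad(\text{only if }\TM=\infty)\label{c5}
\end{align}
hold for $\tau\in[0,\Tb]$, $\theta\in[\Tm,\Tb]$ and $i=1,\dots,N$.
\end{enumerate}
Moreover, for any $\alpha\in\R$, a solution of \eqref{c1}--\eqref{c5} yields the feedback
\begin{equation}\label{eq:K}
K_c(\tau,\cdot)=\begin{cases}U_c(\tau,\cdot)\circ X(\tau,\cdot)^{-1},&\tau\le\Tb,\\ U_\infty\circ X_-^{-1},&\tau>\Tb,\end{cases}
\qquad K_d=U_d\circ X_-^{-1},
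\end{equation}
which achieves the rate $\alpha$. The supremum $\alpha_{d,\ell}$ of the values of $\alpha$ that are feasible at order $(d,\ell)$ satisfies
\[
\alpha_{d,\ell}\le\alpha^*\qquad\text{and}\qquad\lim_{d,\ell\to\infty}\alpha_{d,\ell}=\alpha^*.
\]
\end{theorem}

Necessity passes through smooth approximate solutions. For $M\ge1$ and $0<\omega\le1$, an \emph{$\omega$-certificate} is a tuple $(P,P_-,V_c,V_d,V_\infty)$ with the following properties.
\begin{itemize}
\item $P(\tau,\xi)$, $\tau\in[0,\Tb]$, and $P_-(\xi)$ are smooth for $\xi\ne0$. They are even, convex and homogeneous of degree two in $\xi$, with values in $[\frac14,4M^2]$ on $\Sp$.
\item $V_c(\tau,\xi)$, $V_d(\xi)$ and $V_\infty(\xi)$ are continuous, and odd in $\xi\in\Sp$.
\item When the tuple is substituted for $(p,p_-,U_c,U_d,U_\infty)$, the expressions $F_i$, $p_--p(\theta,\cdot)$, $H_i$ and, if $\TM=\infty$, $F_i^\infty$ are $\succeq-\omega I$ at all $\xi,\eta\in\Sp$, $\tau\in[0,\Tb]$, $\theta\in[\Tm,\Tb]$.
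\end{itemize}
Its \emph{gain} is the maximum of all $|B_iV_c|$ and $|B_iV_\infty|$, where $V_\infty=0$ if $\TM<\infty$. The next two results are proved in Sections~\ref{sec:smooth} and~\ref{sec:sos}.

\begin{proposition}[Smooth certificates]\label{pr:smooth}
Suppose that a causal law achieves the rate $0$ with constant $M$. Then an $\omega$-certificate exists for every $\omega\in(0,1]$. If the law also satisfies $|u_c(t)|\le\kappa|x_0|$, the gain can be taken to be at most $2M\kappa\max_i\|B_i\|$.
\end{proposition}

\begin{proposition}[Sum of squares certificates]\label{pr:sos}
Suppose that an $\omega$-certificate of gain at most $\Gamma$ exists. There is a constant $C$, depending only on $M$, $\Gamma$, $\Tb$ and a bound on the norms $\|A_i\|,\|J_i\|$, such that if
\[
\mu:=4\omega+C\Big(\frac nd+\frac1\ell\Big)\le\frac{\Tm}{6\Tb},
\]
then \eqref{c1}--\eqref{c5} are feasible at order $(d,\ell)$ with $\alpha=-(\frac12+\frac3{\Tm})\mu$.
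\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
That (b) implies (a) is clear.

\medskip\noindent\textbf{Proof of (c) $\Rightarrow$ (b):} Let \eqref{c1}--\eqref{c5} hold for some $\alpha\in\R$. By \eqref{c1}, the maps $X(\tau,\cdot)$ and $X_-$ are gradients of strongly convex functions. They are therefore bijections of $\R^n$ with $(2/\eps)$-Lipschitz inverses. The maps $U_c,U_d,U_\infty$ are homogeneous of degree one and smooth away from $0$, hence Lipschitz. So \eqref{eq:K} has the regularity stated in (b). Let
\[
p^*(\tau,x)=\max_\xi\{2\xi^\top x-p(\tau,\xi)\},\qquad p_-^*(x)=\max_\xi\{2\xi^\top x-p_-(\xi)\}.
\]
Both functions are $C^1$ and lie between positive multiples of $|x|^2$. The first maximum is attained at the point $\xi$ with $X(\tau,\xi)=x$. There $p^*=p$, $\partial_xp^*=2\xi$ and $\partial_\tau p^*=-\partial_\tau p$, and similarly for $p_-^*$.

The conditions are affine in the matrices, so they hold on the whole polytopes. Along the flow, for $\tau\le\Tb$, condition \eqref{c2} gives
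\[
\frac{\mathrm d}{\mathrm dt}p^*(\tau,x)=-\partial_\tau p+2\xi^\top(AX+BU_c)\le-2\alpha p^*(\tau,x).
\]
For $\tau>\Tb$, condition \eqref{c5} gives the same inequality for $p_-^*$. By \eqref{c3}, we have $p_-^*\le p^*(\theta,\cdot)$ for $\theta\in[\Tm,\Tb]$. By homogeneity, \eqref{c4} implies
\begin{equation}\label{eq:young}
2\eta^\top\big(JX_-(\xi)+EU_d(\xi)\big)-p(0,\eta)\le p_-(\xi)\qquad\text{for all }\xi,\eta\in\R^n .
\end{equation}
Taking $\xi=X_-^{-1}(x^-(t_k))$ and maximizing over $\eta$ gives $p^*(0,x(t_k))\le p_-^*(x^-(t_k))$.

Thus the function equal to $p^*(\tau,x)$ for $\tau\le\Tb$, and to $p_-^*(x)$ for $\tau>\Tb$, is nonincreasing along solutions after multiplication by $e^{2\alpha t}$. The rate $\alpha$ is achieved, and $\alpha_{d,\ell}\le\alpha^*$.

\medskip\noindent\textbf{Proof of (a) $\Rightarrow$ (c):} Choose $t_*>0$ such that $|x^-(t_*)|\le\frac12$ for all $|x_0|\le1$ and all scenarios. At each multiple of $t_*$, restart the law from the normalized state and the current clock value, and rescale its inputs. The new law is causal and achieves the rate $(\log2)/t_*$. Hence $\alpha^*>0$, and it remains to prove that $\alpha_{d,\ell}\to\alpha^*$.

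Let a causal law achieve a rate $\alpha\in\R$. Multiplying the state and the inputs by $e^{\alpha t}$ gives a law that achieves the rate $0$ for the matrices $A_i+\alpha I$. Since $\xi^\top X=p$ and $\xi^\top X_-=p_-$, this change of matrices lowers $\alpha_{d,\ell}$ by exactly $\alpha$. Fix a small $\omega$ and apply the two propositions. The constant $C$ may depend on $\omega$ through the gain, but not on $(d,\ell)$. Therefore
\[
\liminf_{d,\ell\to\infty}\alpha_{d,\ell}\ge\alpha-4\omega\Big(\frac12+\frac3{\Tm}\Big).
\]
Let $\omega\to0$ and $\alpha\to\alpha^*$.
\end{proof}

For $d=1$ we have $p=\xi^\top S(\tau)\xi$ and $p_-=\xi^\top S_-\xi$, and the maps $U$ are matrices. Conditions \eqref{c2}--\eqref{c4} then read
\[
\He[A_iS+B_iU_c]-\dot S+2\alpha S\preceq0,\qquad S(\theta)\preceq S_-,\qquad
\begin{bmatrix}S(0)&J_iS_-+E_iU_d\\ \star&S_-\end{bmatrix}\succeq0 .
\]
For constant and minimum dwell-time, the choice $S_-=S(\Tb)$, $U_\infty=U_c(\Tb)$ gives the LMIs of \cite[Theorems 3.1 and 3.2]{Briat}, up to the orientation of the clock and the form of the strictness margin. Every level keeps their structure: only the vertices are tested, and the jump feedback does not depend on the dwell-time. With $B_i=0$ and $E_i=0$, the theorem is an exact test of robust stability.

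The equivalence of (a) and (b) also shows that memory, unbounded gain and measurement of the flow matrices bring no advantage. For systems without impulses, the equivalence of gain-scheduled and robust state feedback is due to Blanchini \cite{B00}.

\subsection{From causal control laws to smooth certificates}\label{sec:smooth}

Let $\kappa\in[0,\infty]$, with the convention $\infty\cdot0=0$. The value $\kappa=\infty$ corresponds to laws with no bound on $u_c$. In that case we only obtain an inequality on the set $B^\top\xi=0$, and mollification in $\xi$ does not preserve such information. The following lemma gets around this by duality.

\begin{lemma}[Regularization]\label{le:reg}
Let $h(\tau,\cdot)$, $\tau\in[0,\Tb]$, be norms such that $h$ and all its $\tau$-derivatives are jointly continuous. Assume that
\begin{equation}\label{eq:weak}
\frac{h(\tau,\xi)-h(\tau,\xi-rA^\top\xi)}{r}\le\partial_\tau h(\tau,\xi)+\kappa|B^\top\xi|
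\end{equation}
for all $\tau\in[0,\Tb]$, $\xi\in\Sp$, $r>0$ and $(A,B)\in\mathcal A$. Then for every $\eps>0$ there are norms $g(\tau,\cdot)$, smooth in $(\tau,\xi)$ for $\xi\neq0$, and a continuous function $u(\tau,\xi)$, odd in $\xi$, such that on $[0,\Tb]\times\Sp$
\[
|g-h|\le\eps,\qquad|u|\le\kappa,\qquad\xi^\top(A_i\nabla g+B_iu)\le\partial_\tau g+\eps\quad(i=1,\dots,N).
\]
If $h$ does not depend on $\tau$, then $g$ and $u$ can be chosen independent of $\tau$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the convex set of functions $g$ that are smooth for $\xi\ne0$, convex and positively homogeneous of degree one in $\xi$, and satisfy $|g-h|\le\eps$ on $[0,\Tb]\times\Sp$. Let $L$ be a Lipschitz constant of $h$ in $\xi$.

\medskip\noindent\textbf{Step 1: some elements of $\mathcal G$.} Let $w(\tau,\xi)\in\R^n$ be smooth for $\xi\ne0$ and positively homogeneous of degree one. Let $h_r(\tau,\xi)$ be the average of $h(\tau,D\xi)$ against a smooth probability density on matrices, supported in $\|D-I\|\le r^2$. This function is convex in $\xi$, smooth for $\xi\ne0$, and within $Lr^2|\xi|$ of $h$. Put
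\[
g_r(\tau,\xi)=h_r\big(\tau,\xi-rw(\tau,\xi)\big)+\sqrt r\,|\xi|.
\]
On $\Sp$, the Hessian of the first term annihilates $\xi$. By the chain rule, it is a positive semidefinite matrix plus $O(r)$. The Hessian of the second term is $\sqrt r(I-\xi\xi^\top)$. Hence $g_r\in\mathcal G$ for small $r$.

Write $a=(\nabla h_r)(\tau,\xi-rw)$. As $r\to0$, we have $\nabla g_r=a+o(1)$ and $\partial_\tau g_r=\partial_\tau h+o(1)$, uniformly on $[0,\Tb]\times\Sp$. Convexity gives $r\,w^\top a\le h_r(\tau,\xi)-h_r(\tau,\xi-rw)$. Replace $h_r$ by $h$ and $w$ by $A^\top\xi$ in this inequality, keeping $a$ fixed, and use \eqref{eq:weak}. We obtain
\begin{equation}\label{eq:test}
\Phi_{g_r}\le2L\,|w-A^\top\xi|+o(1),\qquad\text{where }\ \Phi_g:=\xi^\top A\nabla g-\partial_\tau g-\kappa|B^\top\xi| .
\end{equation}
This holds uniformly on the compact set
\[
Z=\{(\tau,\xi,A,B)\in[0,\Tb]\times\Sp\times\mathcal A:\ \kappa|B^\top\xi|<\infty\}.
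\]

\noindent\textbf{Step 2: some $g\in\mathcal G$ satisfies $\Phi_g<\eps$ on $Z$.} Suppose not. Then $Z\neq\emptyset$, and the convex set $\{\Phi_g:g\in\mathcal G\}$ is disjoint from the open convex set $\{f\in C(Z):\max f<\eps\}$. A separating functional is positive, because the latter set is stable under subtraction of nonnegative functions. Hence there is a probability measure $\nu$ on $Z$ with $\int\Phi_g\dd\nu\ge\eps$ for all $g\in\mathcal G$.

Let $\nu_0$ be the marginal of $(\tau,\xi)$, and let $(\bar A,\bar B)$ be the conditional mean of $(A,B)$ given $(\tau,\xi)$. The fibers of $Z$ are convex and $\Phi_g$ is concave in $(A,B)$. Jensen's inequality therefore gives
\[
\int\Phi_g(\tau,\xi,\bar A,\bar B)\dd\nu_0\ge\eps\qquad\text{for all }g\in\mathcal G .
\]
Smooth functions are dense in $L^1(\nu_0)$, so we can choose $w$ with $2L\int|w-\bar A^\top\xi|\dd\nu_0<\eps$. For small $r$, the inequality \eqref{eq:test} then gives a contradiction.

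\medskip\noindent\textbf{Step 3: the input.} Take $g$ as in Step 2. After averaging it with $g(\tau,-\xi)$, we may assume that it is even. It is then a norm if $\eps<\min_{[0,\Tb]\times\Sp}h$, which we may also assume. Step 2 says that, at each $(\tau,\xi)$,
\[
\max_{(A,B)\in\mathcal A}\ \inf_{|u|\le\kappa}\ \xi^\top(A\nabla g+Bu)<\partial_\tau g+\eps .
\]
Since $\mathcal A$ is compact and convex, the minimax theorem provides a single $u$ for which the strict inequality holds on all of $\mathcal A$. This $u$ also works in a neighborhood of $(\tau,\xi)$. The constraints on $u$ are convex, so a finite partition of unity gives a continuous selection. Its odd part satisfies the same constraints.

For the last assertion of the lemma, omit $\tau$ throughout.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:smooth}]
Take $\kappa=\infty$ if no bound on $u_c$ is assumed.

\medskip\noindent\textbf{Step 1: reachable sets.} View each piece of a closed-loop trajectory as a continuous arc on the closed interval $[\max(t_k,0),t_{k+1}]$, so that it includes the state just before the next impulse. Let $R(\tau)$ consist of the values of these arcs at clock value $\tau$, and their negatives, over all scenarios and all $|x_0|\le1$. Since $t_0$ is free, $R(\tau)$ contains the unit ball. It is contained in the ball of radius $M$. Let $R_-$ be the union of the sets $R(\theta)$ over all finite $\theta\in[\Tm,\TM]$. If $\TM<\infty$, define $R(\TM+s)$ as the set of states reachable from $R(\TM)$ in time $s$ with $u_c=0$ and without impulses. Causality gives two properties.
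\begin{itemize}
\item[(R1)] For $x\in R(\tau)$ and a constant $(A,B)\in\mathcal A$, some solution of $\dot x=Ax+Bu$ with $x(0)=x$ and $|u|\le\kappa$ satisfies $x(s)\in R(\tau+s)$ for all $s\ge0$.
\item[(R2)] For $x\in R_-$, there is one $u$ such that $J_ix+E_iu\in R(0)$ for all $i$.
\end{itemize}
To see this, keep the scenario that leads to $x$ and change only its future. For (R1), continue with the constant matrices $(A,B)$ and delay the next impulse as long as possible; past the clock value $\TM$, use $u=0$. For (R2), let an impulse occur at once with the matrices $(J_i,E_i)$. The input $u_d$ does not depend on $i$.

\medskip\noindent\textbf{Step 2: support functions.} Let $h_0(\tau,\cdot)$ and $h_-$ be the support functions of $R(\tau)$ and $R_-$. By (R1), $\liminf_{s\downarrow0}h_0(\tau+s,\xi)\ge h_0(\tau,\xi)$. So each set $\{\tau:h_0(\tau,\xi)>c\}$ is a countable union of intervals, and $h_0(\cdot,\xi)$ is measurable.

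Fix $\xi\in\Sp$, $r>0$ and $(A,B)\in\mathcal A$ with $\kappa|B^\top\xi|<\infty$. Along a solution from (R1), put $y(s)=\xi^\top x(s)$. Since $(\xi-rA^\top\xi)^\top x(s)\le h_0(\tau+s,\xi-rA^\top\xi)$, we have
\[
\dot y(s)\ge\frac{y(s)-h_0(\tau+s,\xi-rA^\top\xi)}r-\kappa|B^\top\xi| .
\]
Also, $\dot y$ is bounded independently of $x$ when $\tau$ and $s$ are bounded. Integrate over $[0,t]$ and let $y(0)$ approach $h_0(\tau,\xi)$. Uniformly for bounded $\tau$, this gives
\begin{equation}\label{eq:int}
h_0(\tau+t,\xi)-h_0(\tau,\xi)\ge\int_0^t\frac{h_0(\tau,\xi)-h_0(\tau+s,\xi-rA^\top\xi)}r\dd s-t\kappa|B^\top\xi|-O(t^2).
\end{equation}
Let $h(\tau,\xi)=\int h_0(\tau+s,\xi)\varphi(s)\dd s$, where $\varphi$ is a smooth probability density supported in $(0,s_0)$. Average \eqref{eq:int} in the same way, divide by $t$ and let $t\to0$. This shows that $h$ satisfies \eqref{eq:weak}. If $\TM=\infty$, the solutions in (R1) that start in $R_-$ remain there. The same argument then shows that $h_-$ satisfies \eqref{eq:weak}.

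Fix $\eps\in(0,\frac14]$. The functions $h_0(\tau,\cdot)$ are equi-Lipschitz for bounded $\tau$, so the lower semicontinuity at $\tau=0$ is uniform on $\Sp$. If $\TM<\infty$, we also have $h_0(\TM+s,\cdot)=h_0(\TM,\cdot)+O(s)$ on $\Sp$. Hence, for small $s_0$, the following inequalities hold on $\Sp$:
\[
1-\eps\le h\le M+\eps,\qquad h(0,\cdot)\ge h_0(0,\cdot)-\eps,\qquad h(\theta,\cdot)\le h_-+\eps\quad(\Tm\le\theta\le\Tb).
\]

\noindent\textbf{Step 3: the certificate.} Apply Lemma~\ref{le:reg} to $h$ to obtain $(g,v_c)$. If $\TM=\infty$, apply it to $h_-$ to obtain $(g_-,v_\infty)$. Otherwise let $g_-$ be any smooth norm within $\eps$ of $h_-$ on $\Sp$, and let $v_\infty=0$. On $\Sp$, both $g$ and $g_-$ take values in $[\frac12,2M]$, and $g(\theta,\cdot)\le g_-+3\eps$.

Each point $\nabla g_-(\xi)$ lies in the convex body whose support function is $g_-$. It is therefore within $2\eps$ of $\co R_-$. By (R2) and convexity, for each $\xi\in\Sp$ there is a vector $v_d$ with
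\[
\big|\eta^\top(J_i\nabla g_-(\xi)+E_iv_d)\big|\le h_0(0,\eta)+2\eps\|J_i\|<g(0,\eta)+(3+2\|J_i\|)\eps
\]
for all $i$ and all $\eta\in\Sp$. As in the lemma, the strict inequality can be met by a continuous odd function $v_d(\xi)$.

Set $P=g^2$, $P_-=g_-^2$, $V_c=gv_c$, $V_d=g_-v_d$ and $V_\infty=g_-v_\infty$. Then
\[
F_i=2g\,\big(\partial_\tau g-\xi^\top(A_i\nabla g+B_iv_c)\big)\ge-4M\eps ,
\]
and likewise for $F_i^\infty$ when $\TM=\infty$. Next, $P(\theta,\cdot)\le P_-+12M\eps$. Finally, the off-diagonal entry of $H_i$ has modulus at most $g(0,\eta)g_-(\xi)+2M(3+2\|J_i\|)\eps$, so that $H_i\succeq-2M(3+2\|J_i\|)\eps I$. For small $\eps$ this is an $\omega$-certificate. The bound on the gain follows from $|V_c|,|V_\infty|\le2M\kappa$.
\end{proof}

\subsection{From smooth certificates to sums of squares}\label{sec:sos}

\begin{proof}[Proof of Proposition~\ref{pr:sos}]
All constants depend only on the quantities listed in the statement. In particular, they do not depend on $n$ or on higher derivatives of the certificate. By taking $C$ large, we may assume $d\ge4n$. Put $Y=\frac12\nabla P$ and $Y_-=\frac12\nabla P_-$. Since $\sqrt P$ and $\sqrt{P_-}$ are norms, $|Y|,|Y_-|\le4M^2$ on $\Sp$. The inequality $H_i\succeq-\omega I$ then gives $|E_iV_d|\le C$.

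\medskip\noindent\textbf{Step 1: polynomials in the clock.} Let $L$ be a constant bounding $1+|2\xi^\top(A_iY+B_iV_c)|$, so that $\partial_\tau P\ge-L$ on $\Sp$. For $s\in[-\Tb,2\Tb]$, let $\bar s$ be the nearest point of $[0,\Tb]$. Extend the certificate by
\[
P(s,\xi)=P(\bar s,\xi)+L(s-\bar s)|\xi|^2,\qquad V_c(s,\xi)=V_c(\bar s,\xi).
\]
We still have $\partial_sP\ge-L$. For all $\tau\in[0,\Tb]$, all $\theta\in[\Tm,\Tb]$ and almost all $s$, the following hold on $\Sp$:
\begin{equation}\label{eq:ext}
\begin{gathered}
F_i(s)\ge-\omega-C|s-\tau|,\qquad\nabla^2P(s)\succeq-C|s-\tau|I,\qquad P(s)\ge\tfrac14-C|s-\tau|,\\
P(s)\ge P(0)-C|s|,\qquad P(s)\le P_-+\omega+C|s-\theta| .
\end{gathered}
\end{equation}
For $s<\Tm$, the last inequality uses $P(s)\le P(\Tm)+L(\Tm-s)$.

Let $j$ be the largest odd integer with $4(j-1)\le\ell-1$, and let $\mathsf T_j$ be the Chebyshev polynomial of degree $j$. Let $\chi(s)$ be proportional to $(\mathsf T_j(y)/y)^4$, where $y=s/(2\Tb)$, and have integral one on $[-2\Tb,2\Tb]$. On $[-1,1]$ the function $|\mathsf T_j(y)/y|$ is at most $\min(j,1/|y|)$, and it is at least $cj$ for $|y|\le1/j$. So this Jackson kernel has degree at most $\ell-1$ and satisfies $0\le\chi(s)\le C\ell(1+\ell|s|)^{-4}$ for $|s|\le2\Tb$. Replace $P$ and $V_c$ by
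\[
\int_{-\Tb}^{2\Tb}\chi(\tau-s)P(s,\xi)\dd s+\frac{C_1}\ell|\xi|^2\qquad\text{and}\qquad\int_{-\Tb}^{2\Tb}\chi(\tau-s)V_c(s,\xi)\dd s .
\]
The missing mass of the kernel and its first absolute moment are at most $C/\ell$. So are the boundary terms that arise when $\partial_\tau$ is moved onto $P$, since they involve $\chi$ at distance at least $\Tb$ from $0$.

Integrate \eqref{eq:ext} against the kernel and take $C_1$ large. The new tuple has all the properties of a certificate, with $\omega$ replaced by $\omega'=\omega+C/\ell$ and with the upper bound $4M^2$ replaced by $C$. It has degree at most $\ell-1$ in $\tau$. We keep the same notation for it.

\medskip\noindent\textbf{Step 2: a kernel on the sphere.} Put $\delta=4n/d\le1$. As in \cite{NS,FF}, there is a polynomial $f$ of degree at most $d$ such that $\mathcal K(\xi,\zeta)=f(\xi^\top\zeta)^2$ satisfies
\begin{equation}\label{eq:ker}
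\int\mathcal K\dd\sigma(\zeta)=1,\qquad\int\mathcal K\,|\xi-\zeta|^2\dd\sigma(\zeta)\le\delta^2\qquad(\xi\in\Sp).
\end{equation}
We recall why. Under the first constraint, the maximum of $\int\mathcal K\,\xi^\top\zeta\dd\sigma$ is the largest eigenvalue of the Jacobi matrix of the Gegenbauer polynomials of degrees $0,\dots,d$. This matrix has zero diagonal, and its off-diagonal entries $a_j>0$ satisfy
\[
4a_j^2=1-\frac{(n-2)(n-4)}{(2j+n-2)(2j+n-4)}\qquad(j\ge2).
\]
Thus $2a_j\ge1-n^2/d^2$ for $j\ge d/2$. The principal submatrix on these indices has an eigenvalue at least $(1-n^2/d^2)\cos(2\pi/d)\ge1-8n^2/d^2$. This proves \eqref{eq:ker}.

Define $(p,p_-,U_c,U_d,U_\infty)$ on $\Sp$ by integrating $(P,P_-,V_c,V_d,V_\infty)(\zeta)$ against $\mathcal K(\xi,\zeta)\dd\sigma(\zeta)$, and extend by homogeneity. The kernel preserves parity, so these are decision variables of order $(d,\ell)$. Since $\mathcal K$ is a square,
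\begin{equation}\label{eq:low}
p\sos\tfrac14,\qquad p_-\sos\tfrac14,\qquad p_--p(\theta,\cdot)\sos-\omega'.
\end{equation}

\noindent\textbf{Step 3: the flow and jump conditions.} We omit $\tau$ from the notation. For $\xi\in\Sp$ and $v\in\R^n$, let
\[
W=v\xi^\top-\xi v^\top+(v^\top\xi)I,\qquad\text{so that }W\xi=v.
\]
Each $e^{tW}$ is a multiple of a rotation. Hence
\begin{equation}\label{eq:comm}
p(e^{tW}\xi)=\int\mathcal K(\xi,\zeta)\,P(e^{tW}\zeta)\dd\sigma(\zeta).
\end{equation}
Differentiating at $t=0$ gives
\begin{equation}\label{eq:grad}
X(\xi)=\int\mathcal K\,G(\zeta)\xi\dd\sigma(\zeta),\qquad G(\zeta):=Y(\zeta)\zeta^\top-\zeta Y(\zeta)^\top+P(\zeta)I .
\end{equation}
Note that $G(\zeta)\zeta=Y(\zeta)$ and $\|G\|\le C$. The same formula holds for $X_-$, with a matrix $G_-$.

We use the following elementary fact. If $q(y)=b^\top y+y^\top Qy$ with $|b|,\|Q\|\le C$, then
\begin{equation}\label{eq:quad}
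2C\big(\delta+|y|^2/\delta\big)\pm q(y)
\end{equation}
are nonnegative quadratic polynomials, hence sums of squares. Their Gram matrices are affine in $(b,Q)$.

By \eqref{eq:grad},
\[
F_i(\xi)=\int\mathcal K\,\Big[\partial_\tau P(\zeta)-2\xi^\top\big(A_iG(\zeta)\xi+B_iV_c(\zeta)\big)\Big]\dd\sigma(\zeta).
\]
The bracket is at least $-\omega'$ at $\xi=\zeta$. It differs from that value by a polynomial $q(\xi-\zeta)$ of the above form. Integrating Gram matrices and using \eqref{eq:ker}, we get $F_i\sos-\omega'-C\delta$. The same argument applies to $F_i^\infty$.

Similarly, $H_i(\xi,\eta)$ is the integral, against $\mathcal K(\xi,\zeta)\mathcal K(\eta,\zeta')\dd\sigma(\zeta)\dd\sigma(\zeta')$, of
\[
\begin{bmatrix}P(0,\zeta')&\eta^\top\big(J_iG_-(\zeta)\xi+E_iV_d(\zeta)\big)\\ \star&P_-(\zeta)\end{bmatrix}.
\]
This matrix is $\succeq-\omega'I$ at $(\xi,\eta)=(\zeta,\zeta')$. It differs from that value by an off-diagonal term $q(y)$, where $y=(\xi-\zeta,\eta-\zeta')$. Put $\psi=2C(\delta+|y|^2/\delta)$. By \eqref{eq:quad}, the matrix
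\[
\begin{bmatrix}\psi&q\\q&\psi\end{bmatrix}=\frac{\psi+q}2\begin{bmatrix}1&1\\1&1\end{bmatrix}+\frac{\psi-q}2\begin{bmatrix}1&-1\\-1&1\end{bmatrix}
\]
is a sum of squares. Hence $H_i\sos-(\omega'+C\delta)I$.

\medskip\noindent\textbf{Step 4: convexity.} Differentiate \eqref{eq:comm} twice at $t=0$:
\[
\tfrac12v^\top\nabla^2p(\xi)v+X^\top W^2\xi=\int\mathcal K\,\Big[\tfrac12(W\zeta)^\top\nabla^2P(\zeta)\,W\zeta+Y^\top W^2\zeta\Big]\dd\sigma(\zeta).
\]
Substitute \eqref{eq:grad}, put $y=\xi-\zeta$, and use $G\xi=Y+Gy$ and $W\xi=v$. This gives
\begin{equation}\label{eq:hess}
\tfrac12v^\top\nabla^2p(\xi)v=\int\mathcal K\,\Big[\tfrac12(W\zeta)^\top\nabla^2P(\zeta)\,W\zeta-(W^\top Y)^\top(Wy)-v^\top(W^\top Gy)\Big]\dd\sigma(\zeta).
\end{equation}
The first term in the bracket is a sum of squares. For the other two we use the identities
\[
-2a^\top b=\frac{|\delta a-b|^2}\delta-\delta|a|^2-\frac{|b|^2}\delta,\qquad
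|Wa|^2=|W^\top a|^2=|v|^2|a|^2-|\xi\wedge v\wedge a|^2 .
\]
The second holds for $\xi\in\Sp$, as one sees by splitting $v$ and $a$ along $\xi$ and $\xi^\perp$. Its last term is the sum of the squared $3\times3$ minors of the matrix $[\xi\ v\ a]$.

Apply the first identity to the pairs $(a,b)=(W^\top Y,Wy)$ and $(v,W^\top Gy)$. Then apply the second to $a=Y$, $y$ and $Gy$, and use $|Y|,\|G\|\le C$. It follows that the bracket in \eqref{eq:hess} plus $C(\delta+|y|^2/\delta)|v|^2$ equals, for $\xi\in\Sp$, a sum of squares of polynomials that are linear in $v$ and of degree at most two in $\xi$. Therefore $\nabla^2p\sos-C\delta I$, and likewise $\nabla^2p_-\sos-C\delta I$.

All Gram matrices constructed so far are at most quadratic in the data of the certificate. Their degree in $\tau$ is thus at most $2\ell-2$.

\medskip\noindent\textbf{Step 5: removing the errors.} Add $C_2\delta|\xi|^2$ to $p$ and $p_-$, with $C_2$ so large that both Hessians are $\sos\delta I$. This preserves \eqref{eq:low}. It adds the term $-2C_2\delta\,\xi^\top A_i\xi$ to $F_i$ and $F_i^\infty$, and the off-diagonal term $C_2\delta\,\eta^\top J_i\xi$ to $H_i$. The conclusions of Step~3 therefore persist with a larger $C$. Choose the constant in the statement so that $\mu\ge4(\omega'+C\delta)$. By \eqref{eq:low},
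\[
F_i+\mu p\sos0,\qquad F_i^\infty+\mu p_-\sos0,\qquad(1+\mu)p_-\sos p(\theta,\cdot),\qquad
H_i+\mu\operatorname{diag}\big(p(0,\eta),p_-(\xi)\big)\sos0,
\]
where the second relation is only claimed when $\TM=\infty$.

Now multiply $p$ and $U_c$ by $b(\tau)=1-3\mu\tau/\Tm$, and multiply $p_-$, $U_d$ and $U_\infty$ by $(1+\mu)^{-2}$. By hypothesis $b\ge\frac12$ on $[0,\Tb]$, so \eqref{c1} holds with $\eps=\delta/2$. With $-2\alpha=\mu+6\mu/\Tm$, condition \eqref{c5} is clear. In terms of the unscaled variables, the differences of the two sides of \eqref{c2} and \eqref{c3} are
\[
b\,(F_i+\mu p)+\frac{(6b-3)\mu}{\Tm}\,p
\qquad\text{and}\qquad
\frac{(1+\mu)p_--p(\theta,\cdot)}{(1+\mu)^3}+\Big(\frac1{(1+\mu)^3}-b(\theta)\Big)p(\theta,\cdot).
\]
Both are $\sos0$, because $b\ge\frac12$ and $b(\theta)\le1-3\mu\le(1+\mu)^{-3}$. Condition \eqref{c4} follows from the relation for $H_i$ by congruence with $\operatorname{diag}((1+\mu)^{-1/2},(1+\mu)^{-3/2})$. The degrees in $\tau$ have increased by one, so they remain admissible.
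\end{proof}

\subsection{Examples}\label{sec:ex}

The following examples show that the levels $d>1$ are needed.

\begin{example}[Nonlinear feedback]
Nonlinear feedback is known to outperform linear feedback for uncertain systems \cite{BM}. Here is a short instance. Let $n=2$, $A=0$, $B=0$ and $\Tm=\TM=1$. Write $y(x)=(x_1,x_2,0)$ and take the nine jump vertices
\[
(x,u_d)\mapsto\gamma\,\big(y_j(x)+u_d\big)\,v,\qquad j\in\{1,2,3\},\quad v\in\{(1,0),(0,1),(1,1)\}.
\]
The norm $\max_jy_j-\min_jy_j$ equals one at each $v$. Under the feedback $u_d=-\frac12(\max_jy_j+\min_jy_j)$, each jump multiplies this norm by at most $\gamma/2$.

For a linear gain $K=(k_1,k_2)$, one of the numbers $|1+k_1|$, $|1+k_2|$ and $|k_1+k_2|$ is at least $2/3$. Each of them equals $|y_j(v)+Kv|$ for some $j$ and $v$. So some closed-loop vertex has an eigenvalue of modulus at least $2\gamma/3$. For $\frac32\le\gamma<2$, no controller of the class used in \cite{Briat} stabilizes the system, while Theorem~\ref{th:main}(c) is feasible.
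\end{example}

\begin{example}[Uncertain flows]
Let $J=I$, with no inputs. Let $\co\{A_i\}$ be exponentially stable under arbitrary switching but have no common quadratic Lyapunov function \cite{DM}. For any period $\Tb$, Theorem~\ref{th:main}(c) is feasible. It is not feasible with $d=1$: integrating the LMIs over $[0,\Tb]$ would produce a common quadratic Lyapunov function. Yet for large $\Tb$ all transition matrices over one period are strict Euclidean contractions. So with time-varying flow uncertainty, quadratic clock-dependent conditions are not necessary even for quadratic stability at the impulse instants. In particular, the LMIs of \cite[Theorem 2.4]{Briat} are only sufficient.
\end{example}

\section{Convergence rate of the conditions}\label{sec:rate}

\subsection{An upper bound on the loss}

\begin{theorem}[Convergence rate]\label{th:rate}
Suppose that a causal law achieves the rate $\alpha$ with constant $M$, and that $|u_c(t)|\le Me^{-\alpha t}|x_0|$. Then
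\[
\alpha_{d,\ell}\ge\alpha-C\Big(\frac nd+\frac1\ell\Big)\qquad\text{for all }d\ge Cn,\ \ell\ge C .
\]
The constant $C$ depends only on $M$, $\Tm$, $\Tb$ and a bound on the norms $\|A_i+\alpha I\|$, $\|B_i\|$, $\|J_i\|$.
\end{theorem}

\begin{proof}
Reduce to $\alpha=0$ as in the proof of Theorem~\ref{th:main}. Proposition~\ref{pr:smooth} with $\kappa=M$ gives $\omega$-certificates whose gain is bounded independently of $\omega$. Apply Proposition~\ref{pr:sos} and let $\omega\to0$.
\end{proof}

The constant does not depend on the number of vertices or inputs. For fixed $n$, a loss of at most $\gamma$ is thus obtained from a semidefinite program of size polynomial in $1/\gamma$. The size of this program grows exponentially with $n$.

\subsection{Optimality of the bound}

\begin{theorem}[Optimality]\label{th:low}
There is an absolute constant $c>0$ with the following property. For every $n\ge2$ there is a system \eqref{eq:sys}, with $\Tm=\TM=1$ and all matrices of norm at most $8$, for which the zero input achieves the rate $0$ with constant $8$, and
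\[
\alpha_{d,\ell}\le-c\Big(\frac nd+\frac1\ell\Big)\qquad\text{for all }d\ge n,\ \ell\ge1 .
\]
\end{theorem}

\begin{proof}
All constants are absolute. We use the inequalities of Bernstein and Stechkin \cite{Timan}: a trigonometric polynomial $Q$ of degree at most $j$ satisfies $\|Q'\|_\infty\le j\|Q\|_\infty$ and $\|Q'\|_\infty\le\frac j2\|Q(\cdot+\pi/j)-Q\|_\infty$.

\medskip\noindent\textbf{Step 1: a norm that is far from polynomials.} Let $m=n-1$. We construct an integer $k$ with $\max(1,cn)\le k\le n$, points $z_j\in\R^m$ of length $0$ or $1$, weights $\lambda_j$, and a polyhedral norm $\mathcal N$ with $|w|/4\le\mathcal N(w)\le|w|$, such that
\begin{equation}\label{eq:design}
\sum_j|\lambda_j|=2,\qquad\sum_j\lambda_j\mathcal N(z_j)\ge\frac12,\qquad\sum_j\lambda_jq(z_j)=0\ \text{ for all polynomials $q$ of degree}\le k .
\end{equation}
For large $m$, take a maximal family of unit vectors with $|z_i^\top z_j|\le\frac12$ for $i\ne j$. A cap $\{z:z^\top z_j>\frac12\}$ has measure at most $e^{-m/8}$ \cite{Ball}, so the family has at least $\frac12e^{m/8}$ members. With $k=\lfloor m/100\rfloor$, this exceeds the dimension $\binom{m+k}k\le(101e)^{m/100}$ of the space of polynomials of degree at most $k$. Hence weights satisfying the first and third conditions exist. For the remaining values of $m$, take $k=1$ and the points $z,-z,0$, where $|z|=1$, with weights $\frac12,\frac12,-1$.

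In both cases the positive weights sum to $1$ and the negative ones to $-1$. Let $\mathcal N_0$ be a polyhedral norm between $|w|/4$ and $|w|/2$, and put
\[
\mathcal N(w)=\max\Big\{\mathcal N_0(w),\ \max_{\lambda_j>0}|z_j^\top w|\Big\}.
\]
Then $\mathcal N(z_j)=1$ if $\lambda_j>0$, and $\mathcal N(z_j)\le\frac12$ if $\lambda_j<0$. This proves \eqref{eq:design}.

\medskip\noindent\textbf{Step 2: the system.} On $\R^n=\R\times\R^m$ let $h(t,w)=|t|+\mathcal N(w)$, so that $|\xi|/4\le h(\xi)\le2|\xi|$. Take no inputs. The jump vertices are the matrices $ab^\top$, where $b$ runs over the vertices of the unit ball of $h$, and $a$ over those of the unit ball of the dual norm. The flow matrix is $A=2\pi(e_2e_1^\top-e_1e_2^\top)$, where $e_1,e_2$ are the first two basis vectors. The flow is a Euclidean isometry, $e^A=I$, and the jumps do not increase the dual norm. So the rate $0$ is achieved with constant $8$.

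Suppose that \eqref{c1}--\eqref{c5} hold with $\alpha=-\gamma$. We may assume $\gamma\le1$. Normalize the solution so that $\max_bp_-(b)=1$. Then $p_-\le h^2$ by convexity. Taking $\xi=J^\top\eta$ in \eqref{eq:young} gives $(a^\top\eta)^2p_-(b)\le p(0,\eta)$, hence $h^2\le p(0,\cdot)$. Since $A$ is skew-symmetric, \eqref{c2} shows that $e^{2\gamma\tau}p(\tau,e^{A\tau}\xi)$ is nondecreasing in $\tau$. Together with \eqref{c3}, this yields
\[
h(\xi)^2\le e^{2\gamma\tau}p(\tau,e^{A\tau}\xi)\le e^{2\gamma}h(\xi)^2 .
\]
Therefore $\gamma\ge0$ and
\begin{equation}\label{eq:close}
\big|p(\tau,e^{A\tau}\xi)-h(\xi)^2\big|\le C\gamma\qquad(\xi\in\Sp,\ 0\le\tau\le1).
\end{equation}

\noindent\textbf{Step 3: the degree in $\xi$.} The map $\Xi(w)=(\cos|w|,\ w\sin|w|/|w|)$ from $\R^m$ to $\Sp$ is real analytic. Since $|z_j|\in\{0,1\}$, the function
\[
Q(\rho)=\sum_j\lambda_j\,p\big(0,\Xi(\rho z_j)\big)
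\]
is a trigonometric polynomial of degree at most $2d$. The Taylor coefficient of $\rho^i$ in $p(0,\Xi(\rho z))$ is a form of degree $i$ in $z$. So by \eqref{eq:design}, the derivatives of $Q$ of orders $0,\dots,k$ vanish at $0$.

The norm $\sqrt{p(0,\cdot)}$ is bounded by $C$ on $\Sp$, hence $\|Q'\|_\infty\le C$. Let $\rho=\vartheta k/d$ with $0<\vartheta\le\frac16$. Bernstein's inequality and Taylor's formula give
\[
|Q(\rho)|\le C\rho\,\frac{(2d\rho)^k}{k!}\le C\rho\,(6\vartheta)^k\le C\vartheta\rho .
\]
On the other hand, $h(\Xi(\rho z_j))^2=1+2\rho\,\mathcal N(z_j)+O(\rho^2)$. So \eqref{eq:design} and \eqref{eq:close} give $Q(\rho)\ge\rho-C\rho^2-C\gamma$. Since $\rho\le\vartheta$, a small absolute value of $\vartheta$ yields $\gamma\ge cn/d$.

\medskip\noindent\textbf{Step 4: the degree in the clock.} We may assume $\gamma\le1/\ell$. Put $\tau(t)=\frac12(1+\sin t)$ and now let $Q(t)=p(\tau(t),e_1)$. This is a trigonometric polynomial of degree at most $\ell$. By \eqref{eq:close}, it is within $C\gamma$ of the $C$-Lipschitz function
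\[
\big(|\cos2\pi\tau(t)|+h(e_2)\,|\sin2\pi\tau(t)|\big)^2=1+2\pi h(e_2)|t|+O(t^2).
\]
Stechkin's inequality gives $\|Q'\|_\infty\le C$, and Bernstein's then gives $\|Q''\|_\infty\le C\ell$. Since $h(e_2)\ge\frac14$,
\[
\rho-C\rho^2-C\gamma\le Q(\rho)+Q(-\rho)-2Q(0)\le C\ell\rho^2\qquad(0<\rho\le1).
\]
Taking $\rho$ to be a small absolute multiple of $1/\ell$ yields $\gamma\ge c/\ell$. Together with Step 3, this proves the theorem.
\end{proof}

\begin{remark}
Replacing $A$ by $A-aI$ with a small $a>0$ shows that no fixed order is exact, even for $n=2$. Theorem~\ref{th:low} concerns the present hierarchy and does not rule out faster ones. When the flow input is not assumed to be bounded, Theorem~\ref{th:main} gives convergence but no rate.
\end{remark}

\section{Application to aperiodic uncertain sampled-data systems}\label{sec:sd}

Consider the plant $\dot x=A(t)x+B(t)u$ with $(A(t),B(t))\in\co\{(A_i,B_i)\}$. The input $u\in\R^m$ is held constant between sampling instants, and $t_{k+1}-t_k\in[\Tm,\TM]$ with $0<\Tm\le\TM<\infty$. As in \cite{Briat}, we append the held input to the state. This gives a system \eqref{eq:sys} of dimension $n+m$, with no flow input and with the matrices
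\begin{equation}\label{eq:sd}
\bar A_i=\begin{bmatrix}A_i&B_i\\0&0\end{bmatrix},\qquad J=\begin{bmatrix}I&0\\0&0\end{bmatrix},\qquad E=\begin{bmatrix}0\\I\end{bmatrix}.
\end{equation}
Stability and rates refer to the pair $(x,u)$. The next result extends \cite[Theorem 4.1]{Briat} from quadratic stabilizability by linear feedback to robust stabilizability by any causal sampled-data controller.

\begin{theorem}[Aperiodic sampled-data systems]
The following statements are equivalent:
\begin{enumerate}
\item Some causal choice of the held inputs stabilizes the system, in the sense of Theorem~\ref{th:main}(a).
\item Conditions \eqref{c1}--\eqref{c4} for the matrices \eqref{eq:sd}, with $U_c=0$, are feasible for some order $(d,\ell)$ and some $\alpha>0$.
\end{enumerate}
Moreover, the time-invariant Lipschitz controller
\[
u(t_k)=\big(U_d\circ X_-^{-1}\big)\big(x(t_k),u(t_{k-1})\big)
\]
then achieves the rate $\alpha$. If some causal controller achieves a rate $\alpha_0$ with constant $M$, then
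\[
\alpha_{d,\ell}\ge\alpha_0-C\Big(\frac{n+m}d+\frac1\ell\Big)\qquad\text{for all }d\ge C(n+m),\ \ell\ge C,
\]
where $C$ depends only on $M$, $\Tm$, $\TM$ and a bound on the norms $\|\bar A_i+\alpha_0I\|$.
\end{theorem}

\begin{proof}
Apply Theorems~\ref{th:main} and~\ref{th:rate} to \eqref{eq:sd}. The hypothesis on $u_c$ is void, since there is no flow input.
\end{proof}

The controller uses neither the uncertain matrices nor the sampling intervals. To evaluate it at a point $z=(x(t_k),u(t_{k-1}))$, one minimizes the strongly convex function $p_-(\xi)-2\xi^\top z$ and applies $U_d$ to the minimizer.

\end{document}
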